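\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Subgroup growth of soluble groups]{The subgroup growth spectrum of soluble groups of derived length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all superpolynomial subgroup growth types of finitely generated soluble groups of derived length at most three. If the subgroup zeta function of such a group converges nowhere, then for some $\varepsilon>0$ and all large $n$ the group has at least $\exp(n^\varepsilon)$ subgroups of index at most $n$. This holds for all finitely generated nilpotent-by-abelian-by-polycyclic groups. Conversely, every function between $\exp(n^\varepsilon)$ and $\exp(n)$ is a growth type in derived length at most three.
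\end{abstract}
\maketitle

\section*{Introduction}

\noindent Let $G$ be a finitely generated group. Write $a_n(G)$ for the number of its subgroups of index $n$, and put
\[s_n(G)=\sum_{m\leq n}a_m(G)\quad\mbox{and}\quad\zeta_G(s)=\sum_{n=1}^\infty a_n(G)n^{-s}.\]
Given $f:\mathbb{N}\rightarrow[2,\infty)$, one says that $G$ has \emph{growth type} $f$ if $\log s_n(G)$ is $O(\log f(n))$ but not $o(\log f(n))$.

The series $\zeta_G(s)$, introduced in \cite{GSS}, has a half-plane of convergence exactly when $G$ has polynomial subgroup growth. For residually finite $G$ this means that $G$ is virtually soluble of finite rank \cite{LMS}. For infinite virtually nilpotent groups the degree of growth is rational, by du Sautoy and Grunewald \cite{dSG} and Sulca \cite{Su}. Much less is known about the soluble groups outside the range of the zeta function. How close to polynomial can their growth be, and which growth types do they have? The main published results are the following; see also \cite{LS}.
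\begin{enumerate}[I.]
\item Among all finitely generated groups there is no gap above polynomial growth, and essentially every reasonable type occurs (Segal \cite{S2}, Pyber \cite{P}). These examples are not soluble.
\item A metabelian group has either polynomial growth or growth at least $c^{n^{1/d}}$ for some $c>1$ and $d$. The type $2^{n^{1/d}}$ occurs for each integer $d\geq 2$ (Segal and Shalev \cite{SS}).
\item Lubotzky conjectured that soluble groups have a gap above polynomial growth. By work of Segal \cite{S3,S4} and of Pyber and Segal \cite{PS}, a nilpotent-by-abelian-by-polycyclic group cannot have a type strictly between polynomial and $n^{\log n}$; see the survey \cite{S5}.
\end{enumerate}

The class in III consists of the groups $G$ having a normal subgroup $E$ with $G/E$ polycyclic and $E'$ nilpotent. It contains every finitely generated soluble group of derived length at most three. In this paper we answer both questions completely for this class. The first result widens the gap from $n^{\log n}$ to fractionally exponential growth, which is best possible by II.

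\begin{thm}
Let $G$ be finitely generated and virtually nilpotent-by-abelian-by-polycyclic. Then either $G$ has polynomial subgroup growth, or there exists $\varepsilon>0$ such that
\[s_n(G)\geq\exp(n^\varepsilon)\quad\mbox{for all large }n.\]
\end{thm}

\begin{coro}
For such a group, $\zeta_G(s)$ converges somewhere if and only if, for every $\varepsilon>0$, the inequality $s_n(G)<\exp(n^\varepsilon)$ holds for infinitely many $n$.
\end{coro}

Finitely generated metabelian groups are virtually residually nilpotent, and their many subgroups can be found in nilpotent quotients of finite index subgroups. This fails in derived length three: the group $(C_p\wr\Z[1/p])\rtimes\Z$ of \cite[Proposition 10.1]{PS} has superpolynomial growth, although all its virtually residually nilpotent quotients have finite rank. We obtain subgroups instead from characters of an abelian section with values in a finite field $\F_q$. The main new step, Proposition \ref{many}, produces $q^{\varepsilon}$ characters whose whole orbits avoid a given hypersurface.

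Above the gap there is no further restriction. In particular, nothing like the rationality of the degree survives.

\begin{thm}
Let $\varepsilon>0$ and let $\psi:[1,\infty)\rightarrow(0,\infty)$ be such that $\psi(x)/x^\varepsilon$ is non-decreasing and $\psi(x)/x$ is non-increasing. Then there is a finitely generated residually finite soluble group $G$ of derived length at most three with
\[\log s_n(G)\asymp\psi(n)\qquad(n\rightarrow\infty).\]
\end{thm}

\begin{coro}
For every real $\gamma\in(0,1]$, the function $2^{n^\gamma}$ is the growth type of a finitely generated soluble group. Thus soluble groups have continuum many distinct growth types.
\end{coro}

The derived length in Theorem 2 cannot be lowered, since there are only countably many finitely generated metabelian groups. Putting the two theorems together, we get a description of the spectrum which needs no regularity assumption.

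\begin{thm}
For any function $f:\mathbb{N}\rightarrow[2,\infty)$ the following are equivalent.
\begin{enumerate}[I.]
\item $f$ is the growth type of a finitely generated soluble group of derived length at most three whose subgroup growth is not polynomial.
\item $f$ is the growth type of a finitely generated virtually nilpotent-by-abelian-by-polycyclic group whose subgroup growth is not polynomial.
\item $\displaystyle\liminf_{n\to\infty}\frac{\log\log f(n)}{\log n}>0$ and $\displaystyle\liminf_{n\to\infty}\frac{\log f(n)}{n}<\infty$.
\end{enumerate}
\end{thm}

We have not proved Theorem 1 for all finitely generated soluble groups. Corollary \ref{any length} gives what our argument yields in arbitrary derived length.

\section{Characters of abelian minimax groups}
\noindent This section contains the commutative algebra behind Theorem 1. We first study the prime ideals which can be detected in finite fields, and then count orbits avoiding a hypersurface. The first two lemmas, and the existence of one such orbit, are close to results of Segal \cite{S3,S4} which extend those of Roseblade \cite{R}. We include proofs, since we need a quantitative form.

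\subsection{Preliminaries}
Throughout this section $A$ is an abelian group satisfying the following condition.
\begin{itemize}
\item[(M)] $A$ has finite rank and finite torsion subgroup, and there are a finitely generated subgroup $A_0$ and a finite set of primes $\pi$ such that $A/A_0$ is a divisible $\pi$-group.
\end{itemize}
Note that $A_0$ maps onto every finite quotient of $A$. Put $R=\Z A$ and $R_0=\Z A_0$. Then $R$ is free over $R_0$, so going-down holds. It is also integral over $R_0$, so
\begin{equation}\label{norm}
\mbox{if $P$ is a prime of $R$ and $\lambda\notin P$, then $P+\lambda R$ meets $R_0\setminus P$.}
\end{equation}

For a prime $P$ of $R$, let $F_P$ be the field of fractions of $R/P$ and $\varphi_P:A\rightarrow F_P^\times$ the natural map. The \emph{characteristic} of $P$ is that of $F_P$, and $\delta(P)$ is the transcendence degree of $F_P$ over its prime field. We call $P$ \emph{admissible} if $\varphi_P(A)$ has finite torsion subgroup. A \emph{point} is a maximal ideal of finite index in $R$. Points are admissible. Only finitely many points have a given index, so every point has a finite orbit under $\operatorname{Aut}(A)$.

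We use the following fact from Kummer theory \cite{Z,BZ}. If $F$ is a finitely generated field and $\mu$ is the group of roots of unity in its algebraic closure, then every subgroup of finite rank of $F(\mu)^\times/\mu$ is finitely generated.

\begin{lemma}\label{kummer}
\begin{enumerate}[(i)]
\item Let $P$ be a prime contained in a point $\m$. If $P$ has positive characteristic, or if the characteristic of $\m$ is not in $\pi$, then $P$ is admissible.
\item Only finitely many admissible primes lie over a given prime $P_0$ of $R_0$.
\item If $P$ is admissible of characteristic $p>0$, the algebraic closure of $\F_p$ in $F_P$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $p$ be the characteristic of $\m$. Reduction modulo $\m$ is injective on roots of unity of order prime to $p$, so $\varphi_P(A)$ contains only finitely many of these. Its $p$-torsion is trivial if $p\in P$, and lies in the finitely generated group $\varphi_P(A_0)$ if $p\notin\pi$.

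(ii) Let $F$ be the field of fractions of $R_0/P_0$, with algebraic closure $\Omega$, and let $\varphi_0:A_0\rightarrow\Omega^\times$ be the natural map. Each prime over $P_0$ is the kernel of the ring map induced by an extension $\varphi:A\rightarrow\Omega^\times$ of $\varphi_0$. The group $B=\varphi^{-1}(\mu)$ consists of the elements having a positive power in $\ker\varphi_0$, so it is independent of $\varphi$. The prime is admissible exactly when $\varphi(B)$ is finite. We show that such extensions form finitely many orbits under $\mathcal{G}=\operatorname{Aut}(\Omega/F(\mu))$.

The group $B/(B\cap A_0)$ is divisible-by-finite, so it has finitely many characters of finite order. Hence there are finitely many choices for $\varphi|_B$. Once this is fixed, the extensions form a torsor under $\Hom(A/A_0B,\mu)$. Choose $a_1,\ldots,a_r\in A_0$ giving a basis of $A_0B/B$. This embeds $A/A_0B$ in $(\Q/\Z)^r$, and the $\varphi_0(a_i)$ are multiplicatively independent. By the fact above and Kummer duality, the action on their roots maps $\mathcal{G}$ onto a subgroup of finite index in $\Hom((\Q/\Z)^r,\mu)$. The latter maps onto $\Hom(A/A_0B,\mu)$, and $\mathcal{G}$ acts on the torsor by the corresponding translations. So there are finitely many orbits.

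(iii) By the proof of (ii), the $F$-embeddings $F_P\rightarrow\Omega$ form finitely many $\mathcal{G}$-orbits. They therefore have finitely many restrictions to the algebraic closure $\kappa$ of $\F_p$ in $F_P$. Since $\operatorname{Aut}(\Omega/F)$ has open image in $\operatorname{Gal}(\overline{\F}_p/\F_p)$, the field $\kappa$ is finite.
\end{proof}

\begin{lemma}\label{decomposition}
Every intersection of points is a finite intersection of admissible primes, each of which is itself an intersection of points.
\end{lemma}
\begin{proof}
Let $J$ be the intersection of a non-empty set $\mathcal{S}$ of points. We use Noetherian induction on the radical ideal $J_0=J\cap R_0$. If $J_0$ is not prime, cover $\mathcal{S}$ by the subsets of points containing the various minimal primes of $J_0$, and apply induction.

Suppose that $J_0$ is prime. If it has characteristic zero, the inductive hypothesis applies to the points of $\mathcal{S}$ with characteristic in $\pi$, and we set these aside. By going-down and Lemma \ref{kummer}, every remaining point contains one of the finitely many admissible primes $P_i$ over $J_0$. The intersection of the points of $\mathcal{S}$ containing $P_i$ either equals $P_i$ or, by (\ref{norm}), meets $R_0$ in an ideal larger than $J_0$. In the second case induction applies.
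\end{proof}

A \emph{divisor} of a prime $P$ is a prime minimal over $P+xR$ for some $x\notin P$.

\begin{lemma}\label{divisors}
Let $P$ be a prime and $\lambda\notin P$. Only finitely many admissible divisors of $P$ contain $\lambda$. A divisor $P'$ satisfies $\delta(P')=\delta(P)-1$ if it has the same characteristic as $P$, and $\delta(P')=\delta(P)$ otherwise.
\end{lemma}
\begin{proof}
Let $P'$ be minimal over $P+xR$. Let $D\subseteq D_1\subseteq\tilde R$ be the normalizations of the images of $R_0$, $R_0[x]$ and $R$ in $F_P$. These extensions are integral, and $D,D_1$ are finitely generated rings. A prime $\tilde P$ of $\tilde R$ over $P'/P$ is minimal over $x$. By going-down and the principal ideal theorem, $\tilde P\cap D_1$ has height one, and hence so does $\tilde P\cap D$. This gives the value of $\delta(P')$. If $\lambda\in P'$, then by (\ref{norm}) $\tilde P\cap D$ contains a fixed non-zero element of $D$. So there are finitely many possibilities for it, and thus for $P'\cap R_0$. Apply Lemma \ref{kummer}(ii).
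\end{proof}

\begin{lemma}\label{weil}
Let $P$ be admissible of characteristic $p>0$, with $\delta=\delta(P)\geq1$, and let $\lambda\notin P$. There are a power $q_0$ of $p$ and $c_0>0$ such that, for $q=q_0^k$ with $k$ large and not divisible by any prime in $\pi$, at least $c_0q^\delta$ homomorphisms $R/P\rightarrow\F_q$ do not kill $\lambda$.
\end{lemma}
\begin{proof}
By Lemma \ref{kummer}(ii) we may enlarge $A_0$ so that $P$ is the only admissible prime over $P_0=P\cap R_0$. By going-down and Lemma \ref{kummer}(i), every point containing $P_0$ then contains $P$. Choose $q_0$ so that $\F_{q_0}$ contains the finite field of Lemma \ref{kummer}(iii) and every prime in $\pi\setminus\{p\}$ divides $q_0-1$. The $\pi$-part $m$ of $q-1$ is then independent of $k$.

The group $A_m=\{a\in A:a^m\in A_0\}$ contains $A_0$ with finite index. By the choice of $q_0$, the variety defined by $P\cap\Z A_m$ has a geometrically irreducible component of dimension $\delta$ over $\F_{q_0}$. The Lang--Weil estimate \cite{LW} gives at least $q^\delta/2$ homomorphisms $\Z A_m/(P\cap\Z A_m)\rightarrow\F_q$. They have at least $q^\delta/(2|A_m:A_0|)$ distinct restrictions $\chi_0$ to $A_0$.

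If $a\in A$ and $a^{q-1}\in A_0$, then $a\in A_m$, so $\chi_0(a^{q-1})=1$. As $A=A_0A^{q-1}$, each $\chi_0$ extends to a character $A\rightarrow\F_q^\times$. The kernel of the resulting ring map is a point containing $P_0$, and so contains $P$. By (\ref{norm}), only $O(q^{\delta-1})$ of these maps kill $\lambda$.
\end{proof}

\subsection{Orbits avoiding a hypersurface}
Now let a soluble group $Q$ act on $A$, and let $P$ be a $Q$-invariant prime. The use of valuations in the next lemma goes back to Bergman \cite{Be}.

\begin{lemma}\label{tropical}
Suppose that $P$ has characteristic $p>0$, and let $B$ be the group of all $a\in A$ such that $\varphi_P(a)$ is a root of unity. If no finite index subgroup of $Q$ stabilizes a line in $(A/B)\otimes\Q$, then $\delta(P)$ is the rank of $A/B$.
\end{lemma}
\begin{proof}
Let $V=\Hom(A/B,\Q)$, and let $\Delta\subseteq V\otimes\mathbb{R}$ consist of the maps $v\circ\varphi_P$, where $v$ is a real valuation of $F_P$. This set is $Q$-invariant. If $a_1,\ldots,a_r\in A$ give a basis of $(A/B)\otimes\Q$, then $\Delta$ is the tropicalization of the irreducible variety with coordinate ring $\F_p[\varphi_P(a_i)^{\pm1}]$. Hence it is the support of a rational polyhedral fan of pure dimension $\delta(P)$ \cite{BG}, which is connected through codimension one \cite[Theorem 1]{CP}. It spans $V\otimes\mathbb{R}$, because a transcendental element has non-zero value under some valuation.

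The rational spans $S$ of the maximal cones form a finite set which depends only on $\Delta$. Passing to a finite index subgroup, we assume that $Q$ stabilizes each of them. Let $S^0$ be the smallest invariant subspace of $S$ such that all composition factors of $S/S^0$ have dimension one. It does not change when $S$ is replaced by an invariant hyperplane of $S$. The spans of two adjacent maximal cones are equal or meet in a common hyperplane, so all the $S^0$ are the same space $V^0$. Since $V=\sum S$, all composition factors of $V/V^0$ have dimension one. By hypothesis $V$ has no invariant hyperplane. Therefore $V=V^0=S$.
\end{proof}

Let $\lambda\in R\setminus P$. A point is \emph{good} for $(P,Q,\lambda)$ if it contains $P$ and none of the elements $\lambda^g$, $g\in Q$. We say that there are \emph{many good points} if there are a prime $p$ and constants $C,c>1$ with the following property: for every large $k$ there is a power $q\leq C^k$ of $p$ such that at least $c^k$ good points have residue fields embedding in $\F_q$.

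We shall repeatedly use the following reduction. Suppose that a prime $P'\supseteq P$ contains no $\lambda^g$ and is fixed by a finite index subgroup $Q'$. Write $Q=\bigcup g_iQ'$ and $\lambda'=\prod\lambda^{g_i}$. Then $\lambda'\notin P'$, and
\begin{equation}\label{reduction}
\mbox{every point good for $(P',Q',\lambda')$ is good for $(P,Q,\lambda)$.}
\end{equation}
In particular we may always replace $Q$ by a finite index subgroup.

\begin{proposition}\label{many}
If $P$ is admissible of characteristic $p>0$ and $\delta(P)\geq1$, there are many good points.
\end{proposition}
\begin{proof}
We use induction on $\delta(P)$. If $\delta(P)=1$, only finitely many points contain $P$ and $\lambda$, by (\ref{norm}) and Lemma \ref{kummer}(ii). These have finite orbits, so all but finitely many points containing $P$ are good. A point is the kernel of at most $\log_pq$ homomorphisms to $\F_q$. The assertion follows from Lemma \ref{weil}, with $k$ running over an arithmetic progression.

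Let $\delta(P)\geq2$, and define $B$ as in Lemma \ref{tropical}.

\emph{Case 1: a finite index subgroup stabilizes a line in $(A/B)\otimes\Q$.} We assume that $Q$ does. Let $A_1$ be the preimage of the line in $A$, and take $a\in A_1\setminus B$. For a divisor $P'$ of $P$ put $\nu(P')=|\varphi_{P'}(A_1)|$. This is constant on $Q$-orbits. By Lemma \ref{divisors}, there is an integer $\nu_0\geq1$ bounding the finite values of $\nu$ on admissible divisors containing $\lambda$.

By Lemma \ref{weil}, some point $\m\supseteq P$ does not contain $a^{\nu_0!}-1$. Thus $a$ has order $n>\nu_0$ modulo $\m$. Choose $P'\subseteq\m$ minimal over $P+(a^n-1)R$. Then $P'$ is admissible and $\varphi_{P'}(A_1)$ is a torsion group, so $\nu_0<\nu(P')<\infty$. Hence no conjugate of $P'$ contains $\lambda$. All its conjugates contain $a^{\nu(P')}-1$, so they are finite in number by Lemma \ref{divisors}. As $\delta(P')=\delta(P)-1$, we conclude by (\ref{reduction}) and induction.

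\emph{Case 2: there is no such line.} By Lemma \ref{tropical}, elements of $A$ in distinct cosets of $B$ are linearly independent in $F_P$ over the finite field $\Z B/(P\cap\Z B)$. Thus $P=(P\cap\Z B)R$. By Lemma \ref{weil} there is a homomorphism $\chi_0:R/P\rightarrow\overline{\F}_p$ with finite image.

We assume that the image of $Q$ in $\operatorname{GL}((A/B)\otimes\Q)$ is Zariski connected. Let $A_1$ be the preimage in $A$ of an irreducible subspace. By the Lie--Kolchin theorem, the derived group of $Q$ acts trivially on this subspace. We may therefore identify it with a number field $K$, on which $Q$ acts by multiplications.

Write $\lambda=\sum\lambda_jb_j$, with $\lambda_j\in\Z A_1$, the $b_j$ in distinct cosets of $A_1$, and $\lambda_1\notin P$. Modulo $P$ we have
\[\lambda_1\equiv c_1a_1+\cdots+c_sa_s,\]
where $c_i\in\Z B\setminus P$ and the $a_i\in A_1$ lie in distinct cosets of $B$.

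For almost all primes $r$, the localization of $A_1/B$ at $r$ is $\mathcal{O}_K\otimes\Z_{(r)}$, and the elements $a_i/a_{i'}$ with $i\neq i'$ correspond to units of this ring. Then $Q$ acts by units as well. Choose distinct such primes $r_1,\ldots,r_s\neq p$ which split completely in $K$. Embeddings $K\rightarrow\Q_{r_j}$ give homomorphisms $\iota_j:A_1/B\rightarrow\Z_{r_j}$ such that
\begin{equation}\label{units}
\iota_j(a_i^g/a_{i'}^g)\in\Z_{r_j}^\times\qquad(i\neq i',\ g\in Q).
\end{equation}
Let $l$ be the product of the $r_j$ and the primes in $\pi\setminus\{p\}$. Choose a power $q_0\equiv1\pmod l$ of $p$ with $\chi_0(A)\subseteq\F_{q_0}$. Let $\omega_j\in\overline{\F}_p$ be a root of unity whose order is the least power of $r_j$ not dividing $q_0-1$. Define characters of $A_1/B$ by
\[\eta_j(a)=\omega_j^{\iota_j(a)},\qquad\eta=\eta_1\cdots\eta_s.\]

Let $q=q_0^k$ with $k\equiv1\pmod l$. Each prime factor of $l$ divides $q-1$ and $q_0-1$ to the same power. So $\omega_j$ has degree $r_j$ over $\F_q$, and
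\[\F_{q^e}=\F_q(\omega_1)\otimes_{\F_q}\cdots\otimes_{\F_q}\F_q(\omega_s),\qquad e=r_1\cdots r_s.\]
We claim that, for every $g\in Q$, the elements $\eta(a_1^g),\ldots,\eta(a_s^g)$ are linearly independent over $\F_q$. They are pure tensors, and by (\ref{units}) their components in each factor are pairwise non-proportional. Fix $i$. On the $j$th factor choose a linear form which does not vanish on $\eta_j(a_i^g)$ and which, if $j\neq i$, vanishes on $\eta_j(a_j^g)$. The tensor product of these forms kills all our elements except the $i$th. This proves the claim. It follows that
\begin{equation}\label{nonzero}
(\chi_0\xi\eta)(\lambda_1^g)\neq0\qquad\mbox{for all }g\in Q\mbox{ and }\xi\in\Hom(A_1/B,\F_q^\times).
\end{equation}

If $A_1=A$, each $\chi_0\xi\eta$ defines a homomorphism $R/P\rightarrow\F_{q^e}$ with good kernel. The number of $\xi$ is at least the $\pi'$-part of $q-1$, which is a fixed multiple of $q-1$. So there are many good points.

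If $A_1\neq A$, let $\mathfrak{n}$ be the kernel of $\chi_0\eta$ on $\Z A_1$, and put $P'=\mathfrak{n}R\supseteq P$. Then $R/P'$ is a commutative twisted group algebra of the torsion-free group $A/A_1$ over a finite field. So $P'$ is an admissible prime with $1\leq\delta(P')<\delta(P)$. It has a finite orbit because $\mathfrak{n}$ does, and it contains no $\lambda^g$ by (\ref{nonzero}). We conclude again by (\ref{reduction}) and induction.
\end{proof}

\begin{corollary}\label{good}
Suppose that the $Q$-invariant prime $P$ is an intersection of points, and let $\lambda\notin P$. Then there is a good point. If $\delta(P)\geq1$, there are many.
\end{corollary}
\begin{proof}
If $P$ has positive characteristic, it is admissible. Then either Proposition \ref{many} applies, or $\delta(P)=0$ and $P$ is itself a good point. If $P$ has characteristic zero, it lies in points $\m$ of arbitrarily large characteristic $p$. Take $P'\subseteq\m$ minimal over $P+pR$. For large $p$, Lemmas \ref{kummer} and \ref{divisors} show that $P'$ is admissible, has a finite orbit, and has no conjugate containing $\lambda$. Also $\delta(P')=\delta(P)$. Apply the preceding argument to $P'$ and use (\ref{reduction}).
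\end{proof}

\section{The gap above polynomial growth}
\noindent This section proves Theorem 1. We begin with sufficient conditions for fractionally exponential growth, and then treat the groups which behave like nilpotent-by-polycyclic groups in their finite quotients. These two steps adapt familiar arguments; compare \cite{SS,S5}. The general case is then reduced to them by means of Corollary \ref{good}.

Call $G$ \emph{fast} if it satisfies the second alternative of Theorem 1. If a quotient or a finite index subgroup of $G$ is fast, then so is $G$. The \emph{upper rank} of $G$ is the supremum of the ranks of its finite quotients. A finitely generated group of finite upper rank has polynomial subgroup growth \cite{MS,LMS}. All modules are right modules.

\subsection{Criteria for fast growth}
Suppose that $\Gamma$ has a subnormal series of length $h$ with locally cyclic factors. Every subgroup $L$ has such a series, and
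\begin{equation}\label{bounds}
|L:L^e|\leq e^h,\qquad\dim H_2(L,\F_p)\leq h^2.
\end{equation}
The second bound follows from the Lyndon--Hochschild--Serre spectral sequence, since $\dim H_i(C,W)\leq\dim W$ when $C$ is locally cyclic and $W$ is a finite $\F_pC$-module.

\begin{lemma}\label{criterion}
Let $G$ be finitely generated and let $M$ be an abelian normal subgroup, with $\Gamma=G/M$ as above. Then $G$ is fast in each of the following cases.
\begin{enumerate}[(i)]
\item There are a prime $p$ and $C,c>1$ such that, for all large $k$, some $L_k\leq\Gamma$ of index at most $C^k$ has $\dim H_0(L_k,M/pM)\geq c^k$.
\item $M$ maps onto an infinite finitely generated $\F_p\Gamma$-module $W$ on which $\Gamma$ acts through a polycyclic group $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $G_k$ be the preimage of $L_k$. The exact sequence
\[H_2(L_k,\F_p)\rightarrow H_0(L_k,M/pM)\rightarrow H_1(G_k,\F_p)\]
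gives $\dim H_1(G_k,\F_p)\geq c^k-h^2$. Given $n$, count the subgroups of index $p$ in $G_k$, where $k$ is maximal with $pC^k\leq n$.

(ii) Finitely generated abelian-by-polycyclic groups are virtually residually nilpotent \cite{S1}. Applied to $W\rtimes Q$, this gives a finite index subgroup $L$ of $Q$ with $\bigcap_jWI^j=0$, where $I$ is the augmentation ideal of $\F_pL$. Each $W/WI^j$ is finite and $W$ is infinite, so the chain $WI^j$ is strictly decreasing. Since $L^{p^k}-1\subseteq I^{p^k}$, we get $\dim H_0(L^{p^k},W)\geq p^k$. Now use (\ref{bounds}) and (i).
\end{proof}

\begin{lemma}\label{pro-p}
A finitely generated soluble group whose pro-$p$ completion has infinite rank is fast.
\end{lemma}
\begin{proof}
We use standard facts on pro-$p$ groups of finite rank \cite{DDMS}. The derived series shows that the completion has a quotient $\Pi$ with a closed abelian normal subgroup $M$ of infinite rank such that $\Pi/M$ has finite rank. Let $L$ be an open uniform subgroup of $\Pi/M$, of dimension $h$. As $\Pi/M$ is finitely presented, $W=M/pM$ is an infinite finitely generated $\F_p[[L]]$-module. By Nakayama's lemma the chain $WI^j$ is again strictly decreasing. The group $L^{p^k}$ is uniform of index $p^{hk}$ in $L$, and $H_2(L^{p^k},\F_p)$ has dimension $\binom h2$. The proof of Lemma \ref{criterion} now applies to the open subgroups of $\Pi$.
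\end{proof}

\subsection{Normal subgroups with nilpotent finite images}

\begin{lemma}\label{minimax}
Let $G$ be finitely generated and not fast, and let $A$ be an abelian normal subgroup with $G/A$ polycyclic. Then $A$ satisfies {\rm(M)}.
\end{lemma}
\begin{proof}
By theorems of P.~Hall, $A$ is a Noetherian $G/A$-module, and it has a free abelian subgroup $F$ such that $A/F$ is a $\pi$-group for a finite set $\pi$; see \cite[Chapter 4 and 7.1.6]{LR}. By Lemma \ref{criterion}(ii), every $A/A^p$ is finite. The torsion subgroup of $A$ has finite exponent $e$, so it embeds in the finite group $A/A^e$. For $p\notin\pi$ we have $F/F^p\cong A/A^p$, so $F$ and $A$ have finite rank. Hence $A/F$ is the product of a finite group and a divisible group, and (M) follows.
\end{proof}

\begin{proposition}\label{nilpotent}
Let $G$ be finitely generated, soluble and not fast. Suppose that $K\lhd G$, that $G/K$ is polycyclic, and that $K$ has nilpotent image in every finite quotient of $G$. Then $G$ has finite upper rank.
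\end{proposition}
\begin{proof}
By Lemma \ref{minimax}, $A=K/K'$ satisfies (M). Choose a subgroup $K_0\leq K$ with finitely many generators, say $d$, which maps onto $A_0$. It maps onto every finite nilpotent quotient of $K$. In particular the pro-$p$ completion $K_p$ of $K$ has $d$ generators. It suffices to bound the rank of $K_p$ independently of $p$.

The finite index subgroup $G_1=C_G(K/K'K^p)$ contains $K$, and acts as a $p$-group on every finite characteristic quotient of $K_p$. By Lemma \ref{pro-p} applied to $G_1$, the group $K_p/Z(K_p)$ has finite rank. It is therefore finitely presented, and so $Z(K_p)$ is finitely generated. Thus each $K_p$ has finite rank.

Put $V_j=\gamma_j(K)/\gamma_{j+1}(K)$. Being a quotient of $A^{\otimes j}$, it is an extension of a finitely generated group by a $\pi$-group. If some $V_j$ is a torsion group, it involves only finitely many primes. For all other $p$, the group $K_p$ has class less than $j$, and its rank is bounded in terms of $d$ and $j$. In this case we are done.

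Suppose that no $V_j$ is a torsion group, and fix $p\notin\pi$. Let $Y$ be the quotient of $K/\gamma_{j+1}(K)$ by its torsion subgroup, and let $Y_0$ be the image of $K_0$ in $Y$. Every element of $Y$ has an $m$th power in $Y_0$ for some $\pi$-number $m$. Hence $Y$ embeds densely in the $\Z_p$-Mal'cev completion of $Y_0$, which has dimension at least $j$. This gives $\dim K_p\geq j$ for all $j$, a contradiction.
\end{proof}

\subsection{Two lemmas on modules}
The first lemma is Hall's generic freeness \cite{H}, in the form used by Roseblade \cite{R}. We give the proof because $R$ need not be Noetherian.

\begin{lemma}\label{free}
Let $A$ be an abelian normal subgroup of a group $H$, with $H/A$ polycyclic. Let $P$ be an $H$-invariant prime of $R=\Z A$, and $N$ a finitely generated $\Z H$-module with $NP=0$. There is $\lambda\in R\setminus P$ such that $N\Lambda^{-1}$ is free over $(R/P)\Lambda^{-1}$, where $\Lambda$ is the multiplicative set generated by the $H$-conjugates of $\lambda$.
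\end{lemma}
\begin{proof}
Take a series $A=H_0\lhd\cdots\lhd H_r=H$ with cyclic factors. We prove the assertion for finitely generated $\Z H_i$-modules by induction on $i$, always conjugating $\lambda$ by all of $H$. The case $i=0$ and the steps of finite index are clear.

Let $H_{i+1}/H_i$ be infinite, generated by the image of $t$, and let $U$ be a finitely generated $H_i$-submodule which generates $N$. Adding the modules $Ut,Ut^{-1},Ut^2,\ldots$ to $U$ one at a time gives an ascending series for $N$. Its factors are conjugates of the modules
\[U/U_j^\pm,\qquad U_j^\pm=U\cap\sum_{m=1}^jUt^{\pm m}\quad(j\geq0).\]
The module $U\otimes_RF_P$ is Noetherian over a crossed product of $F_P$ by the polycyclic group $H_i/A$. So there is $j_0$ such that $U_j^\pm/U_{j_0}^\pm$ is $R/P$-torsion for all $j\geq j_0$. By induction, choose $\lambda$ which works for all $U/U_j^\pm$ with $j\leq j_0$. Free modules are torsion-free, so $U_j^\pm\Lambda^{-1}=U_{j_0}^\pm\Lambda^{-1}$ for $j\geq j_0$. Since $\Lambda$ is invariant, all factors of the series become free, and so does $N$.
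\end{proof}

Now let $G$ be finitely generated, with a metabelian normal subgroup $E$ such that $G/E$ is polycyclic. Put $M=E'$, $\Gamma=G/M$ and $A=E/M$, and assume that $A$ satisfies (M). Call a point of $R=\Z A$ \emph{non-trivial} if it does not contain $A-1$. The $\Gamma$-module $M$ need not be finitely generated. The following remedy is due to Pyber and Segal \cite[Section 5]{PS}; see also \cite{S5}.

\begin{lemma}\label{fg}
There is a finitely generated $\Gamma$-submodule $M_0\leq M$ such that $(M/M_0)_\m=0$ for every non-trivial point $\m$. Hence $M_0/M_0\mathfrak{a}\cong M/M\mathfrak{a}$ whenever $\mathfrak{a}$ is a finite intersection of non-trivial points.
\end{lemma}
\begin{proof}
Let $X=X^{-1}$ be a finite generating set of $G$ containing $1$. Let $Y$ be a finite set of normal generators of $E$ whose image in $A$ generates a subgroup containing $A_0$. Let $M_0$ be generated by the $[y,z^x]$ with $y,z\in Y$ and $x\in X$.

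As an $R$-module, $M$ is generated by the $[y^g,z^{g'}]$ with $g,g'\in G$. We show that these vanish in $(M/M_0)_\m$, by induction on the length of $g'g^{-1}$. For length at most one they lie in $M_0$. Otherwise choose $h\in G$ such that $hg^{-1}$ and $g'h^{-1}$ are both shorter. As $A_0^h$ maps onto every finite quotient of $A$, some $w\in Y^h$ has $w-1\notin\m$. Now apply the identity
\[[u,v](w-1)+[v,w](u-1)+[w,u](v-1)=0,\]
valid in the metabelian group $E$, with $u=y^g$ and $v=z^{g'}$.
\end{proof}

\subsection{Proof of the gap theorem}

\begin{proposition}\label{main}
A finitely generated metabelian-by-polycyclic group $G$ which is not fast has finite upper rank.
\end{proposition}
\begin{proof}
We keep the notation above. Condition (M) holds by Lemma \ref{minimax}, so (\ref{bounds}) applies to $\Gamma$ for some $h$.

\emph{Step 1: the primes which support finite quotients.} Put $M_1=M_0/\bigcap M_0\m$, where $\m$ runs over all points. Let $U$ be a finitely generated $R$-submodule which generates $M_1$ over $\Gamma$. Its annihilator $J$ is the intersection of the points $\m$ with $U\not\subseteq M_1\m$. Write $J=P_1\cap\cdots\cap P_s$ as in Lemma \ref{decomposition}. Let $\mathcal{P}$ be the set of all $\Gamma$-conjugates of the $P_i$, and $\mathcal{P}_0$ the set of its minimal members. The set $\mathcal{P}_0$ is a finite union of orbits. If $M_0\neq M_0\m$, then some $Ug$ is not contained in $M_1\m$, so $\m\supseteq J^g$. As $R$ has finite Krull dimension,
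\begin{equation}\label{support}
\mbox{every point $\m$ with $M_0\neq M_0\m$ contains a member of $\mathcal{P}_0$.}
\end{equation}
In the next two steps we show that each $P\in\mathcal{P}_0$ has a finite orbit and satisfies $\delta(P)=0$. This is clear if $A-1\subseteq P$, so assume that $a-1\notin P$ for some $a\in A$.

\emph{Step 2: the orbit is finite.} Let $H$ be the stabilizer of $P$ in $\Gamma$. By minimality of $P$, the localization $(Ug)_P$ is zero unless $P_i^g=P$ for some $i$. In that case it is non-zero and killed by $P$, and such $g$ form finitely many cosets $gH$. Hence the image $N$ of the localization map $\theta:M_1\rightarrow(M_1)_P$ is a finitely generated $\Z H$-module, with
\[NP=0\quad\mbox{and}\quad\rho:=\dim_{F_P}(N\otimes_RF_P)\geq1.\]
For the same reason, the sum in
\[\Theta:M_1\rightarrow N\otimes_{\Z H}\Z\Gamma,\qquad\Theta(m)=\sum_{g\in H\backslash\Gamma}\theta(mg^{-1})\otimes g\]
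is finite, and it defines a homomorphism of $\Gamma$-modules.

Let $U'$ be a finite sum of translates of $U$ such that $\theta(U')$ generates $N$ over $H$. Its annihilator is an intersection of finitely many members of $\mathcal{P}$. Choose $\lambda_1\notin P$ lying in all of these other than $P$. Then $U'\lambda_1P=0$, so $\theta(U'\lambda_1g^{-1})=0$ for $g\notin H$. Thus the image of $\Theta$ contains $N'\otimes1$, where $N'$ is the $H$-module generated by $\theta(U')\lambda_1$.

Take $\lambda_2$ from Lemma \ref{free} for $N$, and put $\lambda=(a-1)\lambda_1\lambda_2$. Every point $\m$ which is good for $(P,H,\lambda)$ is non-trivial and satisfies
\begin{equation}\label{fibre}
(N/N')_\m=0,\qquad\dim_{R/\m}N/N\m=\rho.
\end{equation}
By Corollary \ref{good} such a point exists. Let $\mathfrak{a}$ be the intersection of its $H$-conjugates. By (\ref{fibre}), $\Theta$ maps $M_1$ onto
\[W=(N/N\mathfrak{a})\otimes_{\Z H}\Z\Gamma.\]
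So $W$ is finitely generated. It is killed by the intersection of the finitely many $\Gamma$-conjugates of $\m$. Therefore it has prime characteristic, $A$ acts on it through a finite group, and by Lemma \ref{fg} it is a quotient of $M$. Lemma \ref{criterion}(ii) shows that $W$ is finite. Hence $|\Gamma:H|$ and $\rho$ are finite.

\emph{Step 3: $\delta(P)=0$.} Otherwise there are many good points, by Corollary \ref{good}. Take a power $q\leq C^k$ of $p$ and a set $\mathcal{S}$ of at least $c^k$ good points whose residue fields embed in $\F_q$. The subgroup $H_1=C_H(A/A^{q-1})$ has index at most $q^{h^2}$ in $H$. It fixes each $\m\in\mathcal{S}$ and acts $R/\m$-linearly on $N/N\m$. With $e=|\operatorname{GL}_\rho(\F_q)|\leq q^{\rho^2}$, the group $L_k=H_1^e$ therefore acts trivially on $\bigoplus_{\m\in\mathcal{S}}N/N\m$. This module is a quotient of $M$, by the Chinese remainder theorem and Lemma \ref{fg}. So
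\[\dim H_0(L_k,M/pM)\geq c^k,\qquad|\Gamma:L_k|\leq|\Gamma:H|\,q^{h^2+h\rho^2}.\]
By Lemma \ref{criterion}(i), $G$ is fast, a contradiction.

\emph{Step 4: conclusion.} We now know that $\mathcal{P}_0$ is finite, and that $F_P$ is algebraic over its prime field for each $P\in\mathcal{P}_0$. The stabilizer of $P$ acts on $F_P$ by field automorphisms, so a finite index subgroup fixes $\varphi_P(A_0)$ pointwise. For $g$ in this subgroup, $b\mapsto\varphi_P(b^g)/\varphi_P(b)$ maps the divisible torsion group $A/A_0$ into the torsion subgroup of $\varphi_P(A)$. As $P$ is admissible, this map is trivial. Hence $\Gamma$ has a normal subgroup $\Gamma_1$ of finite index such that $B=[A,\Gamma_1]$ satisfies $B-1\subseteq P$ for all $P\in\mathcal{P}_0$.

The group $A/B$ is a finitely generated module over the finite group $\Gamma/\Gamma_1$, so $\Gamma/B$ is polycyclic. Every $R$-composition factor of a finite quotient module of $M$ has the form $R/\m$ with $M\neq M\m$. Either $\m\supseteq A-1$, or Lemma \ref{fg} and (\ref{support}) apply. In both cases $\m\supseteq B-1$. Thus the preimage of $B$ in $G$ has nilpotent image in every finite quotient of $G$, and Proposition \ref{nilpotent} completes the proof.
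\end{proof}

\begin{proof}[Proof of Theorem 1]
Suppose that $G$ is not fast. We show that it has finite upper rank. Passing to a finite index subgroup, we may assume that $E\lhd G$, with $G/E$ polycyclic and $E'$ nilpotent. By Proposition \ref{main}, $G/E''$ has finite upper rank. In the finite quotients of $G$, the image of $E'$ therefore has bounded class and boundedly many generators, and so has bounded rank. Hence $G$ has finite upper rank.
\end{proof}

Corollary 1 is a restatement of the theorem. We also obtain the following.

\begin{corollary}\label{any length}
The conclusion of Theorem 1 holds for every finitely generated soluble group all of whose residually finite quotients of finite rank are virtually abelian-by-polycyclic.
\end{corollary}
\begin{proof}
We may assume that $G$ is residually finite, non-trivial and not fast. The profinite closure $M$ of the last non-trivial term of its derived series is abelian. By induction on the derived length, the residually finite group $G/M$ has polynomial subgroup growth, and so has finite rank \cite{LMS}. Thus Theorem 1 applies to $G$.
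\end{proof}

\section{Soluble groups with prescribed growth}
\noindent In this section we prove Theorems 2 and 3. We start from a metabelian group of small growth, modelled on the examples of \cite{SS}. We then attach a prescribed sequence of finite modules to it, using the diagonal construction of B.~H.~Neumann \cite{N} which also underlies \cite{P}.

\subsection{The construction}
Let $\psi$ be as in Theorem 2, normalized so that $\psi(1)=1$. It is continuous and increasing, and
\begin{equation}\label{psi}
\psi(xy)\geq x^\varepsilon\psi(y)\qquad(x,y\geq1).
\end{equation}
Finitely generated virtually soluble groups have at most exponential subgroup growth \cite[Chapter 3]{LS}. The group $C_2\wr\Z$ has a subgroup of index $n$ mapping onto $C_2^n$, so it settles the case $\psi(x)\asymp x$.

Assume from now on that $\psi(x)/x\rightarrow0$. Choose real numbers $n_k$ with $n_k/\psi(n_k)=2^k$, and put $N_k=\lceil\psi(n_k)\rceil$. Then $n_{k+1}\geq2n_k$, so $\psi(n_{k+1})\geq2^\varepsilon\psi(n_k)$. With $r_k=2^k-1$ we have
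\begin{equation}\label{sum}
\sum_{k\geq1}\min\{b/r_k,N_k\}=O(\psi(b))\qquad(b\geq1).
\end{equation}
Indeed, use $N_k$ for the terms with $n_k\leq b$, and $b/r_k$ for the others, which have $2^k\geq b/\psi(b)$. Both sums are bounded by geometric series.

Fix an integer $d\geq2/\varepsilon$ and distinct irreducible polynomials $u_1=x,u_2,\ldots,u_d$ in $\F_2[x]$. Let $S=\F_2[x][u_1^{-1},\ldots,u_d^{-1}]$, and let $T\cong\Z^d$ be the subgroup of $S^\times$ generated by the $u_i$. Let $A=S^{2d}$, where $u\in T$ acts on the $j$th coordinate as multiplication by $u^j$. With $\langle t\rangle$ infinite cyclic, put
\[\Gamma=(A\rtimes T)\times\langle t\rangle.\]
This metabelian group is finitely generated, because $S$ is a finite module over each of the rings $\F_2[u_1^{\pm j},\ldots,u_d^{\pm j}]$.

\begin{lemma}\label{base}
$\log s_n(\Gamma)=O(n^{1/d}\log n)=O(\psi(n))$.
\end{lemma}
\begin{proof}
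Let $H$ have index at most $n$. There are $n^{O(1)}$ choices for its image in $T\times\langle t\rangle$, and at most $n^{d+1}$ choices for $H$ once this image and $H\cap A$ are known. By the pigeonhole principle, the image of $H$ in $T$ contains some $u\neq1$ whose exponents are at most $n^{1/d}$ in absolute value. This is a non-constant rational function of degree $O(n^{1/d})$. So $A$ is a torsion-free $\F_2[u]$-module of rank $\rho=O(n^{1/d})$, and $A/Az$ has $\rho$ generators for every non-zero $z\in\F_2[u]$. There are $n^{O(1)}$ isomorphism types of $\F_2[u]$-modules of order at most $n$, and at most $n^\rho$ homomorphisms from $A$ to each. This bounds the number of choices for $H\cap A$.
\end{proof}

Let $\widehat{A}=\Hom(A,\{\pm1\})$, where $\{\pm1\}=\F_3^\times$. For large $k$, evaluation at a generator $\theta_k$ of $\F_{2^k}^\times$ maps $S$ onto $\F_{2^k}$. It maps $T$ onto $\F_{2^k}^\times$, with kernel $T_k$, say. For $\beta\in(\F_{2^k}^\times)^{2d}$ consider the character
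\begin{equation}\label{character}
\chi_k(a)=(-1)^{\sum_j\operatorname{Tr}(\beta_ja_j(\theta_k))}.
\end{equation}
Its $T$-orbit $O_k$ has size $r_k$ and stabilizer $T_k$. It corresponds to the vectors $(\beta_1c,\beta_2c^2,\ldots,\beta_{2d}c^{2d})$ with $c\in\F_{2^k}^\times$. By Vandermonde's determinant, any $2d$ or fewer of these are linearly independent. So distinct $d$-element subsets of $O_k$ have distinct products. Consequently, uniformly in $k$,
\begin{equation}\label{sparse}
\mbox{a coset of a subgroup of order $a$ in $\widehat{A}$ contains $O(a^{1/d})$ elements of $O_k$.}
\end{equation}

Each $u\neq1$ in $T$ fixes only finitely many characters, so only countably many characters have finite orbits. Choose $\chi_\infty\in\widehat{A}$ with infinite orbit and non-trivial on each coordinate. Any finite additive subgroup of $S$ maps injectively to $\F_{2^k}$ for all large $k$. We can therefore choose $\beta$ in (\ref{character}), for each $k$ beyond some $k_0$, so that $\chi_k\rightarrow\chi_\infty$ pointwise.

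For $k\geq k_0$ let $E_k=\F_3[t]/((t-1)^{N_k})$ and
\[M_k=\bigoplus_{\chi\in O_k}E_ke_\chi.\]
This is a $\Gamma$-module: $A$ acts on $E_ke_\chi$ through $\chi$, the group $T$ permutes the $e_\chi$, and $t$ acts on $E_k$. Let $M$ be the submodule of $\prod_kM_k$ generated by $v=(e_{\chi_k})_k$, and put
\[G=M\rtimes\Gamma.\]
Then $G$ is finitely generated and has derived length at most three. It is residually finite because $\Gamma$ is residually finite and the $M_k$ are finite.

\begin{lemma}\label{quotients}
$M$ contains $D=\bigoplus_kM_k$. If $L\leq\Gamma$ has finite index and $W$ is a finite $\F_3L$-module, then $\Hom_L(M/D,W)=0$.
\end{lemma}
\begin{proof}
The $\chi_j$ are distinct and converge to $\chi_\infty\neq\chi_k$. So there is a finite set $Y\subseteq A$ on which no $\chi_j$ with $j\neq k$ agrees with $\chi_k$. The element $\prod_{a\in Y}(a+\chi_k(a))$ of $\F_3A$ sends $v$ to $\pm e_{\chi_k}$, which generates $M_k$. Thus $D\subseteq M$.

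The image of $v$ in $M/D$ is an $A$-eigenvector with character $\chi_\infty$. So $M/D$ is spanned by eigenvectors whose characters $\chi$ have infinite $T$-orbits. If one of them had non-zero image in $W$, the restriction of $\chi$ to $A\cap L$ would have a finite $L$-orbit. This is impossible, as only finitely many characters of $A$ have a given restriction.
\end{proof}

\subsection{Counting subgroups}

\begin{proposition}\label{maximal}
A subgroup $H$ of index $m$ in $G$ has at most $\exp(O(\psi(my)))$ maximal subgroups of index $y$.
\end{proposition}
\begin{proof}
Put $n=my$, and let $L$ be the image of $H$ in $\Gamma$. The group $A\cap L$ is an abelian $2$-group, and $L/(A\cap L)\cong\Z^{d+1}$. Hence $|H^1(L,X)|\leq|X|^{d+1}$ for every finite $\F_3L$-module $X$.

Let $K$ be maximal of index $y$ in $H$. At most $s_n(\Gamma)$ such $K$ contain $H\cap M$. For any other $K$, the quotient $W=(H\cap M)/(K\cap M)$ is a simple $\F_3L$-module of order $y$. Then $K$ is determined by $W$, a homomorphism $H\cap M\rightarrow W$, and a complement to $W$ in $H/(K\cap M)$. There are at most $y^{d+2}$ complements. There are at most $ys_n(\Gamma)$ choices for $W$, since it is a composition factor of a transitive permutation module of $L$ of degree at most $y$. Moreover
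\[|\Hom_L(H\cap M,W)|\leq|\Hom_L(M,W)|\cdot|H^1(L,\Hom(M/(H\cap M),W))|,\]
and the last factor is $\exp(O(\log^2n))$. By Lemmas \ref{base} and \ref{quotients}, it remains to prove
\begin{equation}\label{goal}
\sum_k\dim\Hom_L(M_k,W)=O(\psi(n)).
\end{equation}

Let $\Lambda$ be the image of $L$ in $T\times\langle t\rangle$, let $b$ be its index, and let $a=|A:A\cap L|$. Thus $ab\leq m$. Fix $k$ and put $\Lambda_k=\Lambda\cap(T_k\times\langle t\rangle)$. All $L$-orbits on $O_k$ have size $o=|\Lambda:\Lambda_k|$. The projection of $\Lambda_k$ to $\langle t\rangle$ is $\langle t^e\rangle$, where
\[1\leq e\leq|T_k\times\langle t\rangle:\Lambda_k|=bo/r_k.\]
Some element of $L$ acts on $E_ke_\chi$ as $\pm t^e$. So $E_ke_\chi$ is generated by $\min\{e,N_k\}$ elements over the stabilizer of $\chi$ in $L$.

An $L$-homomorphism $M_k\rightarrow W$ is determined by the images of these generators, for one $\chi$ in each orbit. The images lie in the subspace $W_\chi$ on which $A\cap L$ acts through $\chi$, and $\dim W_\chi$ is constant on orbits. By (\ref{sparse}), at most $O(a^{1/d})$ members of $O_k$ have a given restriction to $A\cap L$. Therefore
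\[\dim\Hom_L(M_k,W)\leq\frac{\min\{e,N_k\}}{o}\sum_{\chi\in O_k}\dim W_\chi
=O\bigl(\min\{b/r_k,N_k\}\,a^{1/d}\log y\bigr).\]
By (\ref{sum}), the sum over $k$ is $O((ay)^\varepsilon\psi(b))$. Now (\ref{goal}) follows from (\ref{psi}).
\end{proof}

\begin{proof}[Proof of Theorem 2]
Every subgroup of index at most $n$ ends a chain $G=H_0>H_1>\cdots$ in which each term is maximal in the preceding one. There are $\exp(O(\log^2n))$ possibilities for the sequence of indices $m_i=|G:H_i|$. Since $m_{i+1}\geq2m_i$, (\ref{psi}) gives $\sum_i\psi(m_i)=O(\psi(n))$. Proposition \ref{maximal} now yields $\log s_n(G)=O(\psi(n))$.

For the lower bound let $n$ be large, with $n_{k-1}<n\leq n_k$. Then $n/2^k\geq\psi(n)/2$ and $N_k\geq\psi(n)$. Let $j$ be maximal with $6\cdot2^k3^j\leq n$. Then $w=\min\{3^j,N_k\}$ is at least $\psi(n)/36$. The subgroup
\[L=(\ker\chi_k\rtimes T_k)\times\langle t^{3^j}\rangle\]
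has index $2r_k3^j\leq n/3$ in $\Gamma$. Projection to $E_ke_{\chi_k}$, followed by reduction modulo $(t-1)^w$, maps $M$ onto a trivial $L$-module of dimension $w$. So $M\rtimes L$ has at least $(3^w-1)/2$ subgroups of index $3$, and $\log s_n(G)$ is at least a positive constant times $\psi(n)$.
\end{proof}

Taking $\psi(x)=x^\gamma$ gives Corollary 2.

\subsection{The spectrum}

\begin{proof}[Proof of Theorem 3]
Clearly I implies II. That II implies III follows from Theorem 1 and the exponential upper bound for virtually soluble groups.

Assume III, and choose $\varepsilon\in(0,1)$ with $\log f(m)/m^\varepsilon\rightarrow\infty$. Put $\omega(x)=\max\{x^\varepsilon,x\}$ and
\[\psi(x)=\min_{m\in\mathbb{N}}\ \omega(x/m)\log f(m).\]
The minimum is attained, $\psi$ satisfies the hypotheses of Theorem 2, and $\psi(n)\leq\log f(n)$. So it suffices to show that $\psi(n)$ is not $o(\log f(n))$.

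Since $\omega$ is submultiplicative, $\psi(x)\leq\omega(x/m)\psi(m)$. Hence $\psi(m)=\log f(m)$ whenever $m$ attains the minimum for some $x$. If infinitely many $m$ do so, we are done. Otherwise $\psi(x)\asymp x$, and we are done by the second condition in III.
\end{proof}

\begin{thebibliography}{DDMS}
\bibitem[BZ]{BZ} M.~Bays and B.~Zilber, Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic, \emph{Bull. London Math. Soc.} 43 (2011), 689--702.
\bibitem[Be]{Be} G.~M.~Bergman, The logarithmic limit-set of an algebraic variety, \emph{Trans. Amer. Math. Soc.} 157 (1971), 459--469.
\bibitem[BG]{BG} R.~Bieri and J.~R.~J.~Groves, The geometry of the set of characters induced by valuations, \emph{J. Reine Angew. Math.} 347 (1984), 168--195.
\bibitem[CP]{CP} D.~Cartwright and S.~Payne, Connectivity of tropicalizations, \emph{Math. Res. Lett.} 19 (2012), 1089--1095.
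\bibitem[DDMS]{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.
\bibitem[dSG]{dSG} M.~du Sautoy and F.~Grunewald, Analytic properties of zeta functions and subgroup growth, \emph{Ann. of Math.} 152 (2000), 793--833.
\bibitem[GSS]{GSS} F.~J.~Grunewald, D.~Segal and G.~C.~Smith, Subgroups of finite index in nilpotent groups, \emph{Invent. Math.} 93 (1988), 185--223.
\bibitem[H]{H} P.~Hall, On the finiteness of certain soluble groups, \emph{Proc. London Math. Soc.} 9 (1959), 595--622.
\bibitem[LW]{LW} S.~Lang and A.~Weil, Number of points of varieties in finite fields, \emph{Amer. J. Math.} 76 (1954), 819--827.
\bibitem[LR]{LR} J.~C.~Lennox and D.~J.~S.~Robinson, \emph{The theory of infinite soluble groups}, Oxford Univ. Press, 2004.
\bibitem[LMS]{LMS} A.~Lubotzky, A.~Mann and D.~Segal, Finitely generated groups of polynomial subgroup growth, \emph{Israel J. Math.} 82 (1993), 363--371.
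\bibitem[LS]{LS} A.~Lubotzky and D.~Segal, \emph{Subgroup growth}, Birkh\"auser, 2003.
\bibitem[MS]{MS} A.~Mann and D.~Segal, Uniform finiteness conditions in residually finite groups, \emph{Proc. London Math. Soc.} 61 (1990), 529--545.
\bibitem[N]{N} B.~H.~Neumann, Some remarks on infinite groups, \emph{J. London Math. Soc.} 12 (1937), 120--127.
\bibitem[P]{P} L.~Pyber, Groups of intermediate subgroup growth and a problem of Grothendieck, \emph{Duke Math. J.} 121 (2004), 169--188.
\bibitem[PS]{PS} L.~Pyber and D.~Segal, Finitely generated groups with polynomial index growth, \emph{J. Reine Angew. Math.} 612 (2007), 173--211.
\bibitem[R]{R} J.~E.~Roseblade, Group rings of polycyclic groups, \emph{J. Pure Appl. Algebra} 3 (1973), 307--328.
\bibitem[S1]{S1} D.~Segal, On abelian-by-polycyclic groups, \emph{J. London Math. Soc.} 11 (1975), 445--452.
\bibitem[S2]{S2} D.~Segal, The finite images of finitely generated groups, \emph{Proc. London Math. Soc.} 82 (2001), 597--613.
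\bibitem[S3]{S3} D.~Segal, On modules of finite upper rank, \emph{Trans. Amer. Math. Soc.} 353 (2001), 391--410.
\bibitem[S4]{S4} D.~Segal, On the group rings of abelian minimax groups, \emph{J. Algebra} 237 (2001), 64--94; II: The singular case, \emph{J. Algebra} 306 (2006), 378--396.
\bibitem[S5]{S5} D.~Segal, On groups of finite upper rank, arXiv:2104.12281.
\bibitem[SS]{SS} D.~Segal and A.~Shalev, Groups with fractionally exponential subgroup growth, \emph{J. Pure Appl. Algebra} 88 (1993), 205--223.
\bibitem[Su]{Su} D.~Sulca, Zeta functions of virtually nilpotent groups, \emph{Israel J. Math.} 213 (2016), 371--398.
\bibitem[Z]{Z} B.~Zilber, Covers of the multiplicative group of an algebraically closed field of characteristic zero, \emph{J. London Math. Soc.} 74 (2006), 41--58.
\end{thebibliography}

\end{document}
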